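\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\uR}{u_0^{\mathrm{R}}}
\newcommand{\Um}{U_{multi}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of convergence to a multiwave pattern\\
for the scalar conservation law\\ with degenerate flux and viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yoshida's theorem on the scalar conservation law with
$p$-Laplacian viscosity and a convex flux that is affine on an interval: the solution
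exists globally and converges uniformly to a superposition of rarefaction waves and a
viscous contact wave. We remove the interactions between these waves by attaching the
rarefaction waves to the fronts of the contact wave. The resulting error has a
favorable sign wherever the degeneracy of the flux matters. The gradient is controlled
by a linear differential inequality. Two regularity assertions in the original
statement are false as printed; we show this and prove corrected versions.
\end{abstract}

\section{Introduction and main theorem}

We study the large-time behavior of the solution to the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
u_t+f(u)_x=\sigma(u_x)_x & (t>0,\ x\in\R),\\
u(0,x)=u_0(x) & (x\in\R),\\
\lim_{x\to\pm\infty}u(t,x)=u_\pm & (t\ge0),
\end{cases}
\qquad \sigma(z):=\mu|z|^{p-1}z,
\end{equation}
where $\mu>0$, $p>1$ and $u_-<u_+$. This behavior is governed by the Riemann problem
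for $u_t+f(u)_x=0$, whose datum $\uR$ equals $u_-$ for $x<0$ and $u_+$ for $x>0$.
For a strictly convex flux the limit is a single rarefaction wave. This was proved by
Il'in--Ole\u{\i}nik \cite{IO} for linear viscosity and by Matsumura--Nishihara
\cite{MN} for $p>1$.

Matsumura--Yoshida \cite{MY} ($p=1$) and Yoshida \cite{Y} ($p>1$; see also \cite{Y17})
treated fluxes $f\in C^1(\R)$ with
\begin{equation}\label{flux}
f''>0\ \text{ on }(-\infty,a]\cup[b,\infty),\qquad f''=0\ \text{ on }(a,b).
\end{equation}
Here $f$ is understood to be $C^2$ on each of the two closed half-lines, with one-sided
derivatives at $a$ and $b$. The far field states satisfy
\begin{equation}\label{states}
a<u_-<b<u_+\qquad\text{or}\qquad u_-<a<b<u_+ .
\end{equation}
Put $\lambda:=f'$, $\tilde\lambda:=\lambda(a)=\lambda(b)$ and $\alpha:=1/(p+1)$.
The Riemann solution now consists of a contact discontinuity of speed $\tilde\lambda$
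and one or two rarefaction waves. The rarefaction wave joining two states $v_-<v_+$ of
the same half-line has the profile
\[
u^r(\xi;v_-,v_+):=
\begin{cases}
v_- & (\xi\le\lambda(v_-)),\\
\lambda^{-1}(\xi) & (\lambda(v_-)<\xi<\lambda(v_+)),\\
v_+ & (\xi\ge\lambda(v_+)).
\end{cases}
\]
The viscous contact wave joining $v_-<v_+$ in $[a,b]$ is a primitive of the Barenblatt
solution \cite{Ba}. Its profile is
\begin{equation}\label{contact}
U(\xi;v_-,v_+):=v_-+\int_{-\infty}^{\xi}(A-B\zeta^2)_+^{\frac1{p-1}}\dd\zeta,
\qquad B:=\frac{p-1}{2\mu p(p+1)},
\end{equation}
where $A>0$ is fixed by $U(+\infty;v_-,v_+)=v_+$. The multiwave pattern is
\begin{equation}\label{multi}
\Um(t,x):=U\Bigl(\frac{x-\tilde\lambda t}{t^{\alpha}};\max\{a,u_-\},b\Bigr)
+r\Bigl(\frac xt\Bigr),
\end{equation}
where
\[
r(\xi):=\bigl(u^r(\xi;b,u_+)-b\bigr)+\bigl(u^r(\xi;u_-,a)-a\bigr)
\]
and the second bracket is omitted if $a<u_-$.

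By a \emph{global solution} we mean a function $u$ with $u(0)=u_0$ that satisfies the
equation in distributions and, for every $T>0$,
\begin{equation}\label{class}
u-\uR\in C([0,T];L^2),\qquad u_x\in L^\infty(0,T;L^{p+1}),\qquad
\sigma(u_x)_x\in L^2(0,T;L^2).
\end{equation}
The far field condition follows from \eqref{class}. We prove the main theorem of
\cite{Y} in the following form.

\begin{theorem}[Main Theorem]\label{main}
Assume $p>1$, \eqref{flux}, \eqref{states}, $u_0-\uR\in L^2$ and $u_0'\in L^{p+1}$.
Then \eqref{P} has a unique global solution $u$. It satisfies
\[
\begin{cases}
u-\uR\in C([0,\infty);L^2),\quad u-\Um\in L^\infty(\R^+;L^2),\\
u_x\in L^\infty(\R^+;L^{p+1}),\\
u_t\in L^\infty(\delta,\infty;L^{p+1})\quad\text{for every }\delta>0,\\
\sigma(u_x)_x\in L^2(\R^+\times\R),
\end{cases}
\]
and
\begin{equation}\label{limit}
\lim_{t\to\infty}\,\sup_{x\in\R}|u(t,x)-\Um(t,x)|=0 .
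\end{equation}
\end{theorem}

\begin{remark}\label{corr}
The statement in \cite[Theorem 1.1]{Y} differs in two places: it asserts
$u-\uR\in L^\infty(\R^+;L^2)$, and it takes $\delta=0$. We show in Section~7 that the
first assertion fails for every datum and the second for every datum that is not $C^1$.
The uniform $L^2$ bound actually derived in \cite{Y} is for the deviation from the wave
pattern, as above. All the other assertions are unchanged.
\end{remark}

In \cite{Y} the solution is compared with the sum of the contact wave and a smoothed
rarefaction wave. These waves overlap for all time, and their interaction is estimated
by locating the point where the sum crosses $b$. Interaction estimates also underlie
\cite{MY}, the decay rates in \cite{Y15}, and later work on related problems
\cite{HX,HHWX}. Our proof rests on two observations.

First, the contact wave is constant outside an interval $|x-\tilde\lambda t|\le s(t)$
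with $s(t)\sim t^\alpha$. We move the exact rarefaction waves outward by $s(t)$, so that
no two waves overlap. The error caused by this motion is harmful only where $u$ lies
farther from $[a,b]$ than the profile does, and there $f$ is uniformly convex. It
therefore costs only $s'(t)^2$, which is integrable because $p>1$. No smoothing of the
waves is needed, and both cases of \eqref{states} are treated at once.

Second, in the gradient estimate we integrate the convection term by parts only on the
set $\{u_x>-1\}$. This gives a linear inequality, which replaces the interpolation and
Gronwall arguments of \cite[Section 5]{Y}.

The remaining ingredients are known. The $L^2$ identity is the relative entropy
identity of Dafermos \cite{Da} and DiPerna \cite{Di}. The multiplier $\sigma(u_x)_x$,
and the remark that negative slopes of $u$ are dominated by those of the deviation,
are taken from \cite{Y}. Time-dependent shifts are a standard tool for shocks
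\cite{KV}, and Huang--Wang--Zhang \cite{HWZ} shift a rarefaction wave together with an
attached shock; our shift is explicit and serves to separate the waves. The limit
passage is the usual monotonicity argument \cite{Li}, and the bound on $u_t$ adapts the
scaling argument of B\'enilan--Crandall \cite{BC}. Apart from textbook facts, we quote
only Brezis' theorem on gradient flows, which is stated in Section~2.

Section~2 constructs the profile. Section~3 states two uniform estimates for a
regularized problem and deduces existence and uniqueness. The estimates are proved in
Sections~4 and~5, and \eqref{limit} in Section~6. Section~7, which is not used
elsewhere, treats $u_t$ and Remark~\ref{corr}.

\smallskip
\noindent\textbf{Some Notation.}
We write $\R^+=(0,\infty)$, $z_+=\max\{z,0\}$ and $\|\cdot\|_q$ for the norm of
$L^q=L^q(\R)$. Integrals without limits are over $x\in\R$. The positive constants $c,C$
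may depend on $p,\mu,f,u_\pm,u_0$, but not on $t$ or on the parameter $\e$ below.

\section{Preliminaries}

Replacing $x$ by $x-\tilde\lambda t$ and $f(u)$ by $f(u)-\tilde\lambda u$, we assume
that $\lambda=0$ on $[a,b]$. This changes $u_t$ by a multiple of $u_x$ and $\uR$ by an
element of $C([0,\infty);L^2)$, so Theorem~\ref{main} is unaffected.

Write $U(\xi)$ for the contact profile in \eqref{multi}. Both $U$ and $r$ are
nondecreasing and Lipschitz, $U'$ vanishes for $|\xi|\ge\sqrt{A/B}$, $r'$ has compact
support, and $r(0)=0$. Put
\[
\tau:=1+t,\qquad s(t):=\sqrt{A/B}\;\tau^\alpha,\qquad
y:=\sgn(x)\,(|x|-s(t))_+ ,
\]
and define the profile
\begin{equation}\label{W}
W:=V+R,\qquad V(t,x):=U(x/\tau^\alpha),\qquad R(t,x):=r(y/\tau).
\end{equation}

\begin{lemma}\label{profile}
The function $W$ is Lipschitz on $[0,\infty)\times\R$, takes values in $[u_-,u_+]$, and
equals $\uR$ for $|x|\ge C\tau$. Moreover:
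\begin{enumerate}
\item[\rm(1)] $V_x\ge0$, $R_x\ge0$, $V_xR_x=0$ and $R_x+|W_t|\le C/\tau$. Where $R_x>0$,
either $x>0$ and $W\ge b$, or $x<0$ and $W\le a$.
\item[\rm(2)] $W_t+f(W)_x=\sigma(V_x)_x-s'\sgn(x)R_x$ almost everywhere.
\item[\rm(3)] $\|W-\Um\|_\infty\le C\tau^{\alpha-1}$ and $\|W-\Um\|_2\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $V$ is constant on each side of $[-s,s]$, and $R$ vanishes on $[-s,s]$.
Together with the boundedness of $U'$, $r'$, $\xi U'$, $\xi r'$ and $s'$, this gives (1)
and the assertions before it.

By \eqref{contact}, $\sigma(U')$ is $C^1$ and $\sigma(U')'=-\alpha\xi U'$. Hence
$V_t=\sigma(V_x)_x$. For $|x|<s$ we have $W=V\in[a,b]$, so $f(W)_x=0$ and (2) holds.
For $|x|>s$ we have $W_t=R_t=-(y/\tau+s'\sgn(x))R_x$, and $\lambda(W)=y/\tau$ wherever
$R_x\neq0$. Thus (2) holds there too.

Replacing $y$ by $x$ changes $R$ by at most $Cs/\tau$. For $t\ge1$, replacing $\tau$ by
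$t$ changes $U(x/\tau^\alpha)+r(x/\tau)$ by at most $C/t$. This proves the first bound
in (3), which is trivial for $t\le1$. Since $W=\Um$ for $|x|\ge C\tau$, we get
$\|W-\Um\|_2^2\le C\tau^{2\alpha-1}\le C$.
\end{proof}

We next record the energy identity. Put
\[
f(u|v):=f(u)-f(v)-\lambda(v)(u-v)\ge0 .
\]

\begin{lemma}\label{identity}
Let $u,v$ be bounded on $(0,T)\times\R$ and belong to $H^1((0,T)\times(-n,n))$ for
every $n$. Suppose that $w:=u-v\in L^\infty(0,T;L^2)$, $v_x\in L^1(0,T;L^\infty)$ and
\[
h:=(u_t+f(u)_x)-(v_t+f(v)_x)\in L^2(0,T;L^2).
\]
Then $w\in C([0,T];L^2)$, the function $\|w(t)\|_2^2$ is absolutely continuous, and
\[
\frac12\ddt\|w\|_2^2+\int f(u|v)\,v_x\dd x=\int wh\dd x .
\]
\end{lemma}

\begin{proof}
With $Q:=\int_v^u(z-v)\lambda(z)\dd z$, the chain rule gives
$(w^2/2)_t+Q_x+f(u|v)v_x=wh$. Both $Q$ and $f(u|v)$ are $O(w^2)$. Multiply by a cutoff
$\chi(x/n)$, integrate over $(0,t)\times\R$, and let $n\to\infty$. This proves the
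identity in integrated form. Since $w(t)$ is continuous in $L^2_{\rm loc}$ and its
$L^2$ norm is continuous, it is continuous in $L^2$.
\end{proof}

We use three elementary inequalities:
\begin{gather}
(\sigma(z_1)-\sigma(z_2))(z_1-z_2)\ge c|z_1-z_2|^{p+1},\label{mono}\\
\|w\|_\infty^{3p+1}\le C\|w\|_2^{2p}\|w_x\|_{p+1}^{p+1},\label{GN}\\
\|u_x\|_\infty^p\le C\bigl(\|u_x\|_{p+1}^p+\|\sigma(u_x)_x\|_2\bigr).\label{sob}
\end{gather}
The second follows from H\"older's inequality applied to $(|w|^{(3p+1)/(p+1)})_x$. The
third is Sobolev's inequality for $\sigma(u_x)$ on unit intervals.

Finally, we quote \cite[Theorems 3.4 and 3.6]{Br}.

\begin{theorem}[Brezis]\label{brezis}
Let $H$ be a Hilbert space and let $\Phi:H\to[0,\infty]$ be convex and lower
semicontinuous, with $\Phi(0)<\infty$. For each $h\in L^2(0,T;H)$ there is a unique
$v\in H^1(0,T;H)$ with $v(0)=0$ and $h-v'\in\partial\Phi(v)$ almost everywhere. The
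function $\Phi(v(t))$ is absolutely continuous on $[0,T]$, with derivative
$(h-v',v')_H$.
\end{theorem}

\section{Reformulation of the problem}

We work with the deviation
\[
\phi:=u-W .
\]
By \eqref{GN} applied to $u_0-W(0)$, the datum $u_0$ is bounded. Put $m:=\inf u_0$ and
$M:=\sup u_0$, so that $m\le u_-<u_+\le M$. For $0<\e\le1$ let
\[
\sigma_\e(z):=\sigma(z)+\e z,\qquad
\Psi(z):=\frac{\mu}{p+1}|z|^{p+1}+\frac\e2z^2,\qquad
u_0^\e(x):=\frac1{\sqrt\e}\int_x^{x+\sqrt\e}u_0(z)\dd z .
\]
Then $m\le u_0^\e\le M$, and $u_0^\e\to u_0$ uniformly as $\e\to0$. Since
$\sqrt\e\,(u_0^\e)'=u_0(\cdot+\sqrt\e)-u_0$ is bounded in $L^2$, we also have
\begin{equation}\label{data}
\|u_0^\e-W(0)\|_2^2+\int\Psi\bigl((u_0^\e)'\bigr)\dd x\le C .
\end{equation}
On the time interval $(0,T)$ with $T=1/\e$ we consider the regularized problem
\begin{equation}\label{Pe}
u_t+f(u)_x=S_x,\qquad S:=\sigma_\e(u_x),\qquad u(0)=u_0^\e .
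\end{equation}

\begin{lemma}\label{approx}
Problem \eqref{Pe} has a solution with $m\le u\le M$,
$u-u_0^\e\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$ and $S_x\in L^2(0,T;L^2)$. For almost
every $t$ we have $u_x,S\in H^1$. The function $\int\Psi(u_x)\dd x$ is absolutely
continuous, and
\begin{equation}\label{grad}
\ddt\int\Psi(u_x)\dd x+\|S_x\|_2^2=\int\lambda(u)\,u_xS_x\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Replace $f$ outside $[m,M]$ by its tangent lines at the endpoints, and let
$L:=\sup|\lambda|$. On $H=L^2$ define $\Phi(v):=\int\Psi((u_0^\e+v)_x)\dd x$ for
$v\in H^1$, and $\Phi(v):=\infty$ otherwise. This functional satisfies the hypotheses of
Theorem~\ref{brezis}. Variations in $C_c^\infty$ show that any element of
$\partial\Phi(v)$ equals $-S_x$, where $u=u_0^\e+v$. In that case $u_x,S\in H^1$, because
$\sigma_\e^{-1}$ is Lipschitz.

Given $\bar u\in X:=u_0^\e+L^2(0,T;H^1)$, Theorem~\ref{brezis} with $h=-f(\bar u)_x$
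yields $u\in X$ with $u_t-S_x=-f(\bar u)_x$ and $u(0)=u_0^\e$. If $\bar w$ is the
difference of two inputs and $w$ that of the outputs, the monotonicity of $\sigma$ gives
\[
\ddt\|w\|_2^2+\e\|w_x\|_2^2\le\frac{L^2}{\e}\|\bar w\|_2^2 .
\]
For $\Lambda>L^2/\e$, the map $\bar u\mapsto u$ is therefore a contraction for the norm
whose square is $\int_0^Te^{-\Lambda t}(\Lambda\|w\|_2^2+\e\|w_x\|_2^2)\dd t$. Its fixed
point solves \eqref{Pe}. Theorem~\ref{brezis} gives the stated regularity and
\eqref{grad}.

Now multiply \eqref{Pe} by $(u-M)_+\in H^1$ and integrate. The convection term vanishes
and the viscous term is dissipative, so $u\le M$. Likewise $u\ge m$. Hence the change of
$f$ has no effect.
\end{proof}

The core of the proof consists of two inequalities for this solution, valid for almost
every $t\in(0,1/\e)$. They are proved in Sections~4 and~5.

\begin{proposition}[uniform estimates I]\label{I}
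\[
\ddt\|\phi\|_2^2+c\int\Psi(\phi_x)\dd x\le C(1+t)^{-\frac{2p}{p+1}}+C\e .
\]
\end{proposition}

\begin{proposition}[uniform estimates II]\label{II}
\[
\ddt\int\Psi(u_x)\dd x+\frac12\|S_x\|_2^2\le C\int\Psi(\phi_x)\dd x .
\]
\end{proposition}

Granting them, we pass to the limit $\e\to0$.

\begin{theorem}\label{exist}
Problem \eqref{P} has a unique global solution. It satisfies $m\le u\le M$ and, with
$S=\sigma(u_x)$,
\begin{gather}
\sup_{t}\bigl(\|\phi\|_2+\|u_x\|_{p+1}\bigr)
+\int_0^\infty\bigl(\|\phi_x\|_{p+1}^{p+1}+\|S_x\|_2^2\bigr)\dd t\le C,\label{bounds}\\
|u(t,x)-u(t',x')|\le C\bigl(|t-t'|^{1/4}+|x-x'|^{1/2}\bigr).\label{holder}
\end{gather}
\end{theorem}

\begin{proof}
\emph{Bounds.} Write $u^\e$ and $S^\e$ for the functions in Lemma~\ref{approx}. Since
$2p/(p+1)>1$, integrating the two propositions and using \eqref{data} gives
\eqref{bounds} for $u^\e,S^\e$ on the time interval $(0,1/\e)$. Thus $u^\e_x(t)$ is
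bounded in $L^2$ on unit intervals, which gives \eqref{holder} for $t=t'$. By the
equation, $u^\e_t$ is bounded in $L^2$ on unit squares. If $t-t'=d^2$ with $0<d\le1$,
averaging over $(x,x+d)$ yields
\[
|u^\e(t,x)-u^\e(t',x)|\le Cd^{1/2}+\frac1d\int_{t'}^t\!\int_x^{x+d}|u^\e_t|\le Cd^{1/2}.
\]
As $u^\e$ is bounded, it satisfies \eqref{holder}.

\emph{Existence.} By the Arzel\`a--Ascoli theorem, $u^\e\to u$ locally uniformly on
$[0,\infty)\times\R$ along a sequence $\e\to0$. For
$0\le\chi\in C_c^\infty(\R^+\times\R)$ and $\e,\e'$ in this sequence, \eqref{mono} gives
\[
c\iint\chi\,|u^\e_x-u^{\e'}_x|^{p+1}
\le-\iint\bigl(\chi(S^\e-S^{\e'})\bigr)_x(u^\e-u^{\e'})+O(\e+\e').
\]
The right side tends to zero, since $S^\e$ and $S^\e_x$ are bounded in $L^1_{\rm loc}$.
Hence $u^\e_x\to u_x$ in $L^{p+1}_{\rm loc}$ and $S^\e\to\sigma(u_x)$ in
$L^1_{\rm loc}$. So $u$ satisfies the equation and the initial condition, and it
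inherits \eqref{bounds} and \eqref{holder}. Lemma~\ref{identity} with $v=W$ shows that
$\phi$, and hence $u-\uR$, belongs to $C([0,\infty);L^2)$.

\emph{Uniqueness.} Let $u,v$ be global solutions. By \eqref{GN} and \eqref{sob}, they
are bounded on $(0,T)\times\R$ and $v_x\in L^1(0,T;L^\infty)$. Lemma~\ref{identity}
applies with $h=(\sigma(u_x)-\sigma(v_x))_x$, and $\int wh\dd x\le0$ by \eqref{mono}.
Thus $\ddt\|w\|_2^2\le C_{u,v,T}\|v_x\|_\infty\|w\|_2^2$, and Gronwall's inequality gives
$w=0$.
\end{proof}

\section{Uniform estimates I}

We prove Proposition~\ref{I}. Lemma~\ref{identity} with $v=W$ and
Lemma~\ref{profile}(2) give
\begin{equation}\label{L2}
\frac12\ddt\|\phi\|_2^2+\int\bigl(\sigma_\e(u_x)-\sigma(V_x)\bigr)\phi_x\dd x
\le\int\bigl(s'\sgn(x)\phi-f(u|W)\bigr)R_x\dd x ,
\end{equation}
where we have dropped the nonnegative term $f(u|W)V_x$.

Consider a point where $R_x>0$. If $\sgn(x)\phi\le0$, the integrand on the right is
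nonpositive. Otherwise Lemma~\ref{profile}(1) shows that $b\le W<u\le M$ or
$m\le u<W\le a$. Then $f''\ge\kappa$ between $W$ and $u$, where $\kappa>0$ is the minimum
of $f''$ on $[m,M]\setminus(a,b)$. Hence
\[
s'\sgn(x)\phi-f(u|W)\le s'|\phi|-\frac\kappa2\phi^2\le\frac{(s')^2}{2\kappa}.
\]
Since $\int R_x\dd x\le u_+-u_-$, the right side of \eqref{L2} is at most
$C(s')^2\le C\tau^{-2p/(p+1)}$.

Because $V_xR_x=0$, we have $\sigma(V_x)=\sigma_\e(W_x)-\sigma(R_x)-\e W_x$. By
\eqref{mono} and Young's inequality,
\begin{align*}
\bigl(\sigma_\e(u_x)-\sigma(V_x)\bigr)\phi_x
&\ge c|\phi_x|^{p+1}+\e\phi_x^2+\bigl(\sigma(R_x)+\e W_x\bigr)\phi_x\\
&\ge c\,\Psi(\phi_x)-CR_x^{p+1}-\e W_x^2 .
\end{align*}
Finally, $\int W_x^2\dd x\le C$ and
$\int R_x^{p+1}\dd x\le C\tau^{-p}\le C\tau^{-2p/(p+1)}$. This proves
Proposition~\ref{I}.\qed

\section{Uniform estimates II}

We prove Proposition~\ref{II} by estimating the right side of \eqref{grad} at a time
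when $u_x\in H^1$. Put
\[
w:=\max\{u_x,-1\},\qquad G(z):=\int_0^z\zeta\,\sigma_\e'(\zeta)\dd\zeta,
\]
and note that $0\le G\le p\Psi$. The function $G(w)$ belongs to $H^1$. Its derivative is
$u_xS_x$ on $\{u_x>-1\}$ and zero elsewhere. Integration by parts gives
\[
\int\lambda(u)u_xS_x\dd x
=-\int\lambda(u)_x\,G(w)\dd x+\int_{u_x\le-1}\lambda(u)u_xS_x\dd x .
\]
Since $\lambda$ is nondecreasing and Lipschitz on $[m,M]$, we have
$-\lambda(u)_x\le C(-u_x)_+$. The last expression is therefore at most
\[
C\int_{u_x<0}|u_x|\,G(w)\dd x+C\int_{u_x\le-1}u_x^2\dd x+\frac12\|S_x\|_2^2 .
\]
Both integrands are bounded by $C\Psi(u_x)$. Indeed, for $-1<z<0$ we have
$|z|G(z)\le p\Psi(z)$, and for $z\le-1$ we have $|z|G(-1)\le Cz^2\le C\Psi(z)$. Thus
\[
\ddt\int\Psi(u_x)\dd x+\frac12\|S_x\|_2^2\le C\int_{u_x<0}\Psi(u_x)\dd x .
\]
Where $u_x<0$ we have $\phi_x=u_x-W_x\le u_x<0$, so $\Psi(u_x)\le\Psi(\phi_x)$. This
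proves Proposition~\ref{II}.\qed

\section{Asymptotic behavior}

From now on $u$ is the solution given by Theorem~\ref{exist}. By \eqref{GN} and
\eqref{bounds},
\[
\int_0^\infty\|\phi(t)\|_\infty^{3p+1}\dd t
\le C\int_0^\infty\|\phi_x(t)\|_{p+1}^{p+1}\dd t<\infty .
\]
The function $t\mapsto\|\phi(t)\|_\infty$ is uniformly continuous, by \eqref{holder} and
because $W$ is Lipschitz. It must therefore tend to zero. Lemma~\ref{profile}(3) now gives
\eqref{limit} and $u-\Um\in L^\infty(\R^+;L^2)$. Together with Theorem~\ref{exist}, this
proves all of Theorem~\ref{main} except the assertion on $u_t$.

\section{The time derivative and the two corrections}

The following bound completes the proof of Theorem~\ref{main}.

\begin{proposition}
For almost every $t>0$, $\|u_t(t)\|_{p+1}\le C(1+t^{-1})$.
\end{proposition}

\begin{proof}
Fix $t_0\ge0$ and $k=1+\eta$ with $0<\eta\le1$. The constants below do not depend on
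$t_0$ or $\eta$. For $0\le t\le1$ put
\[
\bar u(t):=u(t_0+t),\qquad v(t):=k\,u(t_0+k^{p-1}t),\qquad g:=W(t_0),\qquad
w:=v-\bar u-\eta g .
\]
By \eqref{bounds} and Lemma~\ref{profile}, the functions $g'$, $v_x$ and $\bar u-g$ are
bounded in $L^{p+1}$. By \eqref{sob}, $\omega:=1+\|\bar u_x\|_\infty+\|v_x\|_\infty$
satisfies $\int_0^1\omega^p\dd t\le C$. The homogeneity of $\sigma$ gives
\[
w_t+\lambda(\bar u)w_x-\bigl(\sigma(v_x)-\sigma(\bar u_x)\bigr)_x
=\bigl(\lambda(\bar u)-k^{p-1}\lambda(v/k)\bigr)v_x-\eta\lambda(\bar u)g' .
\]
The factor in front of $v_x$ is $O(|w|+\eta)$, so the right side has $L^{p+1}$ norm at
most $C(\omega\|w\|_{p+1}+\eta)$. Also
$\sigma(v_x)-\sigma(\bar u_x)=\theta(w_x+\eta g')$ with $0\le\theta\le C\omega^{p-1}$,
whence
\[
\bigl(\sigma(v_x)-\sigma(\bar u_x)\bigr)w_x\ge-C\omega^{p-1}\eta^2(g')^2 .
\]
Multiply the equation by $|w|^{p-1}w$ and integrate. Every term is integrable, because
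$w\in L^\infty(0,1;L^2\cap L^\infty)$ and each term of the equation lies in
$L^2(0,1;L^2)+L^\infty(0,1;L^{p+1})$. Integrating by parts in the convection and viscous
terms, and using H\"older's and Young's inequalities, we obtain
\begin{align*}
\ddt\|w\|_{p+1}^{p+1}
&\le C\bigl(\omega\|w\|_{p+1}^{p+1}+\omega^{p-1}\eta^2\|w\|_{p+1}^{p-1}
+\eta\|w\|_{p+1}^p\bigr)\\
&\le C\omega^p\bigl(\|w\|_{p+1}^{p+1}+\eta^{p+1}\bigr).
\end{align*}
Since $w(0)=\eta(\bar u(0)-g)$, Gronwall's inequality gives $\|w(t)\|_{p+1}\le C\eta$.
As $\eta\to0$, $w/\eta$ tends to $\bar u-g+(p-1)t\,\bar u_t$ in distributions. Hence
$t\|u_t(t_0+t)\|_{p+1}\le C$ for almost every $t\in(0,1)$. Taking
$t_0=0,\frac12,1,\frac32,\dots$ gives the claim.
\end{proof}

We close by justifying Remark~\ref{corr}, in the original coordinates.

For large $t$, the function $\Um(t)$ takes values in the middle third of $(b,u_+)$ on an
interval of length at least $ct$, whereas $\uR$ takes only the values $u_\pm$. By
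\eqref{limit}, $\|u(t)-\uR\|_2\ge c\sqrt t$ for large $t$. So $u-\uR$ never belongs to
$L^\infty(\R^+;L^2)$.

Suppose next that $u_t\in L^\infty(0,1;L^{p+1})$. By the equation, $\sigma(u_x)_x$ belongs
to the same space. The Arzel\`a--Ascoli theorem then gives times $t_n\to0$ along which
$\sigma(u_x(t_n))$, and hence $u_x(t_n)$, converges locally uniformly. The limit of
$u_x(t_n)$ is $u_0'$, so $u_0\in C^1$. Thus $\delta=0$ is impossible for the admissible
datum that is linear on $[-1,1]$, continuous, and equal to $\uR$ elsewhere.

\begin{thebibliography}{99}

\bibitem{Ba} G.~I. Barenblatt, \emph{On some unsteady motions of a liquid and gas in a
porous medium}, Prikl. Mat. Mekh. 16 (1952), 67--78.

\bibitem{BC} P. B\'enilan and M.~G. Crandall, \emph{Regularizing effects of homogeneous
evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ.
Press, 1981, 23--39.

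\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{Da} C.~M. Dafermos, \emph{The second law of thermodynamics and stability},
Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{Di} R.~J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation
laws}, Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem{HHWX} M. He, F. Huang, T. Wang and L. Xu, \emph{Decay rate toward the
rarefaction wave and the viscous contact wave for Jin--Xin relaxation model},
arXiv:2611.00969.

\bibitem{HX} M. Hou and L. Xu, \emph{Nonlinear stability of the composite wave of planar
rarefaction waves and planar contact waves for viscous conservation laws with non-convex
flux under multi-dimensional periodic perturbations}, arXiv:2302.01134.

\bibitem{HWZ} F. Huang, Y. Wang and J. Zhang, \emph{Time-asymptotic stability of
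composite waves of degenerate Oleinik shock and rarefaction for non-convex conservation
laws}, Math. Ann. (2025).

\bibitem{IO} A.~M. Il'in and O.~A. Ole\u{\i}nik, \emph{Asymptotic behavior of solutions
of the Cauchy problem for some quasi-linear equations for large values of the time},
Mat. Sb. 51 (1960), 191--216.

\bibitem{KV} M.-J. Kang and A.~F. Vasseur, \emph{$L^2$-contraction for shock waves of
scalar viscous conservation laws}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34
(2017), 139--156.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux
limites non lin\'eaires}, Dunod, 1969.

\bibitem{MN} A. Matsumura and K. Nishihara, \emph{Asymptotics toward the rarefaction wave
of the solutions of Burgers' equation with nonlinear degenerate viscosity}, Nonlinear
Anal. 23 (1994), 605--614.

\bibitem{MY} A. Matsumura and N. Yoshida, \emph{Asymptotic behavior of solutions to the
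Cauchy problem for the scalar viscous conservation law with partially linearly degenerate
flux}, SIAM J. Math. Anal. 44 (2012), 2526--2544.

\bibitem{Y} N. Yoshida, \emph{Asymptotic behavior of solutions toward a multiwave pattern
to the Cauchy problem for the scalar conservation law with degenerate flux and
viscosity}, arXiv:1411.6332.

\bibitem{Y15} N. Yoshida, \emph{Decay properties of solutions toward a multiwave pattern
to the Cauchy problem for the scalar conservation law with degenerate flux and
viscosity}, arXiv:1502.04750.

\bibitem{Y17} N. Yoshida, \emph{Asymptotic behavior of solutions toward a multiwave
pattern for the scalar conservation law with the Ostwald--de Waele-type viscosity},
SIAM J. Math. Anal. 49 (2017), 2009--2036.

\end{thebibliography}
\end{document}
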